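\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title{Sesqui-regular graphs with smallest eigenvalue at least $-\lambda$\\ and $c\geq\lambda^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen et al.\ proved that a sesqui-regular graph with smallest eigenvalue at least $-\lambda$ and large valency satisfies $c\leq\lambda^2(\lambda-1)$, unless its complement has small valency. They asked whether the true bound is $\lambda^2$, and Yang et al.\ confirmed this for $\lambda=3$. We confirm it for $4\leq\lambda\leq25$, and for all $\lambda\geq4$ if the graph is $s$-integrable for a fixed $s$. In both cases only block graphs of Steiner systems attain the bound. For $\lambda\geq26$ we obtain $c\leq\frac{16}{729}\lambda^3+2\lambda^2$.
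\end{abstract}

\section{Introduction}
Graphs are finite and simple. For a graph $\Gamma$, we write $A$ for its adjacency matrix, $\lambda_{\min}(\Gamma)$ for the smallest eigenvalue of $A$, and $\Gamma(x)$ for the set of neighbors of a vertex $x$. A $k$-regular graph on $n$ vertices is \emph{sesqui-regular} with parameters $(n,k,c)$ if every pair of vertices at distance $2$ has precisely $c$ common neighbors. For a positive integer $s$, the graph $\Gamma$ is \emph{$s$-integrable} if $s(A+\lceil-\lambda_{\min}(\Gamma)\rceil I)$ is the Gram matrix of a family of vectors with integer entries.

A \emph{Steiner system} $S(2,\lambda,v)$ is a family of $\lambda$-subsets of a $v$-set, called \emph{blocks}, which covers each pair of points exactly once. In its \emph{block graph}, two blocks are adjacent if they meet. For large $v$ this graph is strongly regular and $1$-integrable, with smallest eigenvalue $-\lambda$ and $c=\lambda^2$. By Wilson's theorem \cite{Wilson}, such systems exist for infinitely many $v$.

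In 1979, Neumaier \cite{Neumaier} showed that, with finitely many exceptions, a strongly regular graph with smallest eigenvalue $-\lambda$ is such a block graph, a Latin square graph, or a complete multipartite graph. The first two families have $c\leq\lambda^2$. For sesqui-regular graphs, Koolen et al.\ proved the following.

\begin{thm}[{\cite[Theorem 1.5]{KGYY}}]\label{thm:kgyy}
For each integer $\lambda\geq2$ there is a constant $K_1(\lambda)$ such that every connected sesqui-regular graph $\Gamma$ with parameters $(n,k,c)$, $\lambda_{\min}(\Gamma)\geq-\lambda$ and $k\geq K_1(\lambda)$ satisfies $c\leq\lambda^2(\lambda-1)$ or $n-k-1\leq\frac{(\lambda-1)^2}{4}+1$.
\end{thm}

In the remark following this theorem they asked whether $\lambda^2(\lambda-1)$ can be replaced by $\lambda^2$. The two numbers agree for $\lambda=2$. Yang et al.\ settled the case $\lambda=3$ and also found the extremal graphs.

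\begin{thm}[{\cite{YGRYK}}]\label{thm:three}
There is a constant $K_2$ such that every connected sesqui-regular graph $\Gamma$ with parameters $(n,k,c)$, $c\geq9$, $\lambda_{\min}(\Gamma)\in[-3,-2)$ and $k\geq K_2$ is the block graph of an $S(2,3,v)$ or the complement of a disjoint union of cycles.
\end{thm}

For $\lambda\geq4$, Theorem \ref{thm:kgyy} is to our knowledge the best bound available; see \cite{O} for a recent use of it. Our main result extends Theorem \ref{thm:three} to every $\lambda\leq25$.

\begin{thm}\label{thm:main}
Let $\lambda$ be an integer with $4\leq\lambda\leq25$. There is a constant $K_3$ such that every connected sesqui-regular graph $\Gamma$ with parameters $(n,k,c)$, $c\geq\lambda^2$, $\lambda_{\min}(\Gamma)\geq-\lambda$ and $k\geq K_3$ satisfies one of the following:
\begin{enumerate}
\item $c=\lambda^2$ and $\Gamma$ is the block graph of a Steiner system $S(2,\lambda,v)$;
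\item $n-k-1\leq\frac{(\lambda-1)^2}{4}+1$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is a consequence of the next result, which holds for all $\lambda\geq4$. Put
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=\max_{t\in\{3,\ldots,\lambda-1\}}\ t\Big(t+1-\frac t\lambda\Big)\Big(1+\big(\sqrt{\lambda-1}-\sqrt{t-2}\,\big)^2\Big).
\end{equation}
Lemma \ref{lem:Theta} shows that $\Theta(\lambda)<\lambda^2$ for $\lambda\leq25$, and that $\Theta(\lambda)\leq\frac{16}{729}\lambda^3+2\lambda^2$ for $\lambda\geq26$.

\begin{thm}\label{thm:general}
For each integer $\lambda\geq4$ there is a constant $K_4(\lambda)$ such that every connected sesqui-regular graph $\Gamma$ with parameters $(n,k,c)$, $c\geq\lambda^2$, $\lambda_{\min}(\Gamma)\geq-\lambda$ and $k\geq K_4(\lambda)$ satisfies {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main}, or has $c\leq\Theta(\lambda)$.
\end{thm}

The proof of Theorem \ref{thm:three} in \cite{YGRYK} proceeds through the classification of the $1$-integrable graphs in question. For large valency, we can carry out this classification for every $\lambda\geq4$ and every $s$.

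\begin{thm}\label{thm:integrable}
For all integers $\lambda\geq4$ and $s\geq1$ there is a constant $K_5(\lambda,s)$ such that every connected $s$-integrable sesqui-regular graph $\Gamma$ with parameters $(n,k,c)$, $c\geq\lambda^2$, $\lambda_{\min}(\Gamma)\geq-\lambda$ and $k\geq K_5(\lambda,s)$ satisfies {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main}.
\end{thm}

\begin{re}\rm
The hypothesis $c\geq\lambda^2$ cannot be weakened. Ge and Koolen \cite[Section 4]{GK} obtained from resolvable Steiner systems $S(2,\lambda-1,v)$ infinitely many sesqui-regular graphs with smallest eigenvalue $-\lambda$ and $c=\lambda^2-1$. On the other hand, we do not answer the question of \cite{KGYY} in full. For $\lambda\geq26$ and without integrability it remains open, and there Theorem \ref{thm:general} improves Theorem \ref{thm:kgyy} by a factor tending to $729/16>45$. Our constants $K_i$ are not explicit.
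\end{re}

Our proof does not use root lattices. Its main step is a weighted count of the paths of length $2$ leaving one well-chosen clique $F$. This bounds $c$ in terms of $\sum_G|F\cap G|^2$, where $G$ runs over the other large maximal cliques, and we bound that sum by an inequality of Alon--Boppana type. Section \ref{sec:tools} develops these tools. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorems \ref{thm:main} and \ref{thm:integrable} in Section \ref{sec:rest}.

\section{Preliminaries}\label{sec:tools}
Fix an integer $\lambda\geq4$ and put $\ell=\lambda-1$. From now on, $\Gamma$ runs through a sequence of connected sesqui-regular graphs with
\begin{equation}\label{eq:standing}
\lambda_{\min}(\Gamma)\geq-\lambda,\qquad c\geq\lambda^2,\qquad n-k-1>\frac{\ell^2}{4}+1,\qquad k\to\infty.
\end{equation}
To prove our theorems, it is enough to find a member of any such sequence for which the conclusion holds. So we may pass to subsequences and assume that $k$ is large. By Theorem \ref{thm:kgyy}, we may assume that $c$ is constant. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ and are uniform in all vertices and cliques. For a real function $f$ on vertices and a set $S$, we write $f(S)=\sum_{x\in S}f(x)$.

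\subsection{Lines}
A \emph{line} is a maximal clique of $\Gamma$ with at least $\sqrt k$ vertices. Two vertices are \emph{collinear} if some line contains both, and $t(x)$ denotes the number of lines through $x$. Lines play the role of the fat vertices of a Hoffman graph. Part (ii) of the next lemma is a form of the limit argument of Hoffman \cite{Hoffman}. Part (iii) is the argument of Bose and Laskar \cite{BL}, which was combined with Hoffman graphs in \cite{KGLY}.

\begin{lem}\label{lem:lines}
\begin{enumerate}
\item A vertex outside a line has at most $c$ neighbors on it. Two distinct lines share at most $c$ vertices.
\item Fix $r$. If $f$ is supported on at most $r$ vertices and $\mathcal F$ is a set of at most $r$ lines, then
\[f^{T}(A+\lambda I)f\geq\sum_{F\in\mathcal F}f(F)^2-o(1)\|f\|^2.\]
\item Every vertex $x$ has $t(x)\leq\lambda$ and is collinear with all but $O(\sqrt k)$ of its neighbors. In particular, $\sum_{F\ni x}|F|=k+O(\sqrt k)$.
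\end{enumerate}
\end{lem}
\begin{proof}
(i) A vertex $x$ outside a line $F$ has a non-neighbor $y\in F$, and all of $\Gamma(x)\cap F$ is adjacent to $y$. For a second line $G$, apply this to some $x\in G\setminus F$.

(ii) Let $\mathbf x$, for $x\in V(\Gamma)$, be real vectors with Gram matrix $A+\lambda I$, and put $\mathbf e_F=\frac1{|F|}\sum_{x\in F}\mathbf x$. By (i), up to errors $O(k^{-1/2})$, the vectors $\mathbf e_F$ are orthonormal, and $(\mathbf x,\mathbf e_F)$ equals $1$ if $x\in F$ and $0$ otherwise. Now expand $\|\sum_xf(x)\mathbf x-\sum_{F\in\mathcal F}f(F)\mathbf e_F\|^2\geq0$.

(iii) Applying (ii) to the indicator function of $x$ shows that $x$ cannot lie on $\lambda+1$ lines. Let $W$ be the set of neighbors of $x$ not collinear with $x$. Every clique in $W$ has fewer than $\sqrt k$ vertices. Let $S$ be a largest independent set in $W$. As $\lambda_{\min}(K_{1,|S|})=-\sqrt{|S|}$, interlacing gives $|S|\leq\lambda^2$. Each vertex of $W\setminus S$ has a neighbor in $S$, and at most $c\binom{|S|}2$ of them have two. For $u\in S$, those whose only neighbor in $S$ is $u$ form a clique, since $S$ is largest. Hence $|W|=O(\sqrt k)$. The last assertion follows from this and (i).
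\end{proof}

\begin{lem}\label{lem:local}
Fix $r$, and let $F$ and $G$ be distinct lines.
\begin{enumerate}
\item If $t(x)=\lambda$, then every neighbor of $x$ lies on exactly one line through $x$.
\item If $f$ is supported on at most $r$ vertices of $F$, then $\sum_{H\neq F}f(H)^2\leq(\ell+o(1))\|f\|^2$, where $H$ runs over lines. In particular, $|F\cap G|\leq\ell$.
\item If $f$ is supported on at most $r$ vertices of $F\setminus G$, then $\sum_{y\in G\setminus F}f(\Gamma(y))^2\leq(\ell^2+o(1))\|f\|^2$. In particular, a vertex of $F\setminus G$ has at most $\ell^2$ neighbors in $G\setminus F$.
\end{enumerate}
\end{lem}
\begin{proof}
Each part is an application of Lemma \ref{lem:lines} (ii).

(i) Suppose that a neighbor $y$ lies on exactly $p$ lines through $x$. Let $f(x)=a=\pm\lambda$, $f(y)=1$ and $f=0$ elsewhere, and let $\mathcal F$ consist of the lines through $x$. We get $2a(p-1)\leq\lambda-p+o(1)$. This fails for $a=-\lambda$ if $p=0$, and for $a=\lambda$ if $p\geq2$.

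(ii) Here $f^T(A+\lambda I)f=f(F)^2+\ell\|f\|^2$. Let $\mathcal F$ consist of the at most $\lambda r$ lines that meet the support of $f$. For the last assertion, take the indicator function of $F\cap G$.

(iii) Let $g(y)=f(\Gamma(y))/\ell$ for $y\in G\setminus F$, and $g=0$ elsewhere. Then $g$ is supported on at most $cr$ vertices, and
\[(f-g)^T(A+\lambda I)(f-g)=f(F)^2+g(G)^2+\ell\|f\|^2-\ell\|g\|^2.\]
Taking $\mathcal F=\{F,G\}$ gives $\|g\|^2\leq(1+o(1))\|f\|^2$, as required. For the last assertion, take the indicator function of a vertex.
\end{proof}

\subsection{An inequality of Alon--Boppana type}
Lemma \ref{lem:local} applies only to functions with bounded support, so it controls the universal cover of a bipartite graph rather than the graph itself. Bounds for the spectral radius of the universal cover in terms of degrees were given by Feng and Li \cite{FL} for biregular graphs, and by Hoory \cite{Hoory} and Jiang \cite{Jiang} for irregular graphs. We need a variant that bounds the second moment of the degrees on one side. Its proof uses the standard recursion for the resolvent of a tree.

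For $\theta>0$ and $a\geq1$, put
\[\varphi_\theta(a)=\theta+\big(\max\{0,\sqrt{\theta(a-1)}-a\}\big)^2.\]
With $u=\sqrt{a-1}$ and $w=\sqrt\theta-u$, we have $\sqrt{\theta(a-1)}-a=uw-1\leq\theta/4-1$ and $\theta+(uw-1)^2=(1+u^2)(1+w^2)$. Therefore
\begin{equation}\label{eq:phi1}
\varphi_\theta(a)\leq a\Big(1+\big(\sqrt\theta-\sqrt{a-1}\,\big)^2\Big),
\end{equation}
\begin{equation}\label{eq:phi2}
\varphi_\theta(a)=\theta\ \text{ if }\theta\leq4\text{ or }a\in\{1,\theta\},\qquad\quad\varphi_\theta(a)\leq(\theta/4+1)^2\ \text{ if }\theta\geq4.
\end{equation}

\begin{lem}\label{lem:AB}
For all $\theta,\varepsilon>0$ there is an integer $r$ with the following property. Let $\Delta$ be a finite bipartite graph with parts $X$ and $Y$, degree function $d$, and no isolated vertices. Suppose that $\sum_{y\in Y}f(\Delta(y))^2<\theta\|f\|^2$ for every non-zero $f:X\to\mathbb R$ supported on at most $r$ vertices. Then
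\[\sum_{y\in Y}d(y)^2\leq\sum_{x\in X}\big(\varphi_\theta(d(x))+\varepsilon\big).\]
\end{lem}
\begin{proof}
Let $R=\lceil\theta^2/\varepsilon\rceil$. Choose $r$ larger than $\theta$ and larger than the size of any ball of radius $2R+1$ in a tree with degrees at most $\theta$. Applying the hypothesis to indicator functions of single vertices and of subsets of $\Delta(y)$ shows that all degrees in $\Delta$ are at most $\theta$.

Let $T$ be the union of the universal covering trees of the components of $\Delta$. Let $Q$ be the matrix indexed by $V(T)$ with diagonal entry $\theta$ at the lifts of $X$, diagonal entry $1$ at the lifts of $Y$, entry $-1$ on the edges of $T$, and $0$ elsewhere. We claim that $Q$ is positive definite on every ball of radius $2R+1$. Take a non-zero vector on such a ball, and let $f$ and $g$ be its parts on the lifts of $X$ and of $Y$. The value of the quadratic form is
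\[\Big(\theta\|f\|^2-\sum_{v}f(T(v))^2\Big)+\sum_{v}\big(g(v)-f(T(v))\big)^2,\]
where $v$ runs over all lifts of $Y$. This is positive if $f=0$. Otherwise, let $\bar f(x)$ be the Euclidean norm of the restriction of $f$ to the lifts of $x$, so that $\|\bar f\|=\|f\|$. For an edge $xy$ of $\Delta$, the edges of $T$ match the lifts of $x$ with the lifts of $y$. By the triangle inequality, the sum of $f(T(v))^2$ over the lifts $v$ of $y$ is therefore at most $\bar f(\Delta(y))^2$. The hypothesis, applied to $\bar f$, proves the claim.

For an edge $xy$ with $x\in X$ and $y\in Y$, define $\beta_0(x,y)=1$ and
\[\alpha_j(x,y)=\theta-\sum_{y'\in\Delta(x)\setminus\{y\}}\beta_j(x,y'),\qquad\frac1{\beta_{j+1}(x,y)}=1-\sum_{x'\in\Delta(y)\setminus\{x\}}\frac1{\alpha_j(x',y)}.\]
Also put $B_j(x)=\sum_{y\in\Delta(x)}\beta_j(x,y)$. For $j\leq R$, apply Gaussian elimination to $Q$ on the ball of radius $2j+1$ about a lift of $x$, working from the boundary to the center. The pivots are as follows:
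\begin{itemize}
\item $1/\beta_i(x',y')$ at a lift of $y'\in Y$ at depth $2(j-i)+1$ whose parent lies over $x'$;
\item $\alpha_i(x',y')$ at a lift of $x'\in X$ at depth $2(j-i)>0$ whose parent lies over $y'$;
\item $\theta-B_j(x)$ at the center.
\end{itemize}
All pivots are positive by the claim. So for $j\leq R$ the numbers $\beta_j$ are well defined and positive, $B_j<\theta$, and $0<\alpha_j\leq\theta$. By induction, $1=\beta_0\leq\beta_1\leq\cdots\leq\beta_R$ on every edge. Hence there is $j<R$ for which the sum of $\beta_{j+1}-\beta_j$ over all edges is at most $\theta|X|/R$. Write $\alpha,\beta,B$ for $\alpha_j,\beta_j,B_j$.

For each $y\in Y$, the recursion and the Cauchy--Schwarz inequality give
\[\sum_{x\in\Delta(y)}\Big(1+\alpha(x,y)\Big(1-\frac1{\beta_{j+1}(x,y)}\Big)\Big)=\sum_{x\in\Delta(y)}\alpha(x,y)\sum_{x'\in\Delta(y)}\frac1{\alpha(x',y)}\geq d(y)^2.\]
We sum over $y$, and use $\alpha\leq\theta$ and $1/\beta-1/\beta_{j+1}\leq\beta_{j+1}-\beta$, to obtain
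\[\sum_{y\in Y}d(y)^2\leq\varepsilon|X|+\sum_{x\in X}\sum_{y\in\Delta(x)}\Big(1+\alpha(x,y)\Big(1-\frac1{\beta(x,y)}\Big)\Big).\]
Fix $x$, and let $a=d(x)$ and $B=B(x)$. As $\alpha(x,y)=\theta-B+\beta(x,y)$, the inner sum equals
\[B+(\theta-B)\Big(a-\sum_{y\in\Delta(x)}\frac1{\beta(x,y)}\Big)\leq\theta+(\theta-B)\Big(a-1-\frac{a^2}B\Big).\]
If $(a-1)B\leq a^2$, this is at most $\theta$. Otherwise $\sqrt{\theta(a-1)}>a$, and the last product is
\[(a-1)\theta+a^2-(a-1)B-\frac{a^2\theta}{B}\leq\big(\sqrt{\theta(a-1)}-a\big)^2.\]
In both cases the inner sum is at most $\varphi_\theta(a)$.
\end{proof}

For a line $F$, put
\[\sigma(F)=\frac1{|F|}\sum_{G\neq F}|F\cap G|^2,\]
where $G$ runs over lines. Note that $\sigma(F)\leq\ell^2$, since $t(x)\leq\lambda$ and $|F\cap G|\leq\ell$.

\begin{cor}\label{cor:AB}
\begin{enumerate}
\item Every line $F$ satisfies
\[\sigma(F)\leq\frac1{|F|}\sum_{x\in F,\ t(x)\geq2}\varphi_\ell(t(x)-1)+o(1).\]
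\item Suppose that two disjoint lines are joined by an edge. They can be named $F$ and $G$ so that the vertices of $G$ with a neighbor in $F$ have on average at most $\ell^2/4+1+o(1)$ neighbors in $F$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Let $\Delta$ be the incidence graph between $X=\{x\in F\mid t(x)\geq2\}$ and the set $Y$ of other lines meeting $F$. Then $d(x)=t(x)-1\leq\ell$ and $d(G)=|F\cap G|$. By Lemma \ref{lem:local} (ii), for each $\varepsilon>0$ and large $k$, Lemma \ref{lem:AB} applies with $\theta=\ell+\varepsilon$. Let $\varepsilon\to0$.

(ii) Let $\Delta$ be formed by the edges between the two lines. Name the lines so that the parts $X\subseteq F$ and $Y\subseteq G$ of $\Delta$ satisfy $|X|\leq|Y|$. By Lemma \ref{lem:local} (iii), Lemma \ref{lem:AB} applies with $\theta=\ell^2+\varepsilon$. Together with \eqref{eq:phi2}, it gives $\sum_{y\in Y}d(y)^2\leq((\ell^2/4+1)^2+o(1))|Y|$. Now use the Cauchy--Schwarz inequality.
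\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}
Let $\gamma=\frac32+\frac1\ell$. We call a line \emph{long} if it has more than $k/\gamma$ vertices, and a vertex \emph{ordinary} if it lies on no long line. As $\gamma\leq\frac{11}6$, Lemma \ref{lem:lines} (iii) shows that distinct long lines are disjoint.

\begin{lem}\label{lem:long}
No edge joins two distinct long lines.
\end{lem}
\begin{proof}
Suppose otherwise. Name the lines $F$ and $G$ as in Corollary \ref{cor:AB} (ii), and put $D=\ell^2/4+1$. There are at most $(D+o(1))|G|$ edges between $F$ and $G$, and some $y\in G$ has $p$ neighbors in $F$ with $1\leq p\leq D+o(1)$. There are $c(|F|-p)$ paths $x\sim z\sim y$ with $x\in F\setminus\Gamma(y)$.

At most $p|F|$ of these paths have $z\in F$, and at most $(D+o(1))|G|$ have $z\in G$. There remain at most $k-|G|+1$ choices for $z$. Those not collinear with $y$ lie on $O(\sqrt k)$ of the paths. If $z$ and $y$ lie on a line $H$, then $z\in H\setminus F$ and $x\in F\setminus H$. So Lemma \ref{lem:local} (iii) leaves at most $\ell^2$ choices for $x$. Since $D\leq\ell^2$ and $|F|,|G|>k/\gamma$, we obtain
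\[c\leq D+\frac{D|G|+\ell^2(k-|G|)}{|F|}+o(1)\leq2D+(\gamma-1)\ell^2+o(1)=\lambda^2-\lambda+2+o(1).\]
This contradicts $c\geq\lambda^2$.
\end{proof}

As $\Gamma$ is connected and not complete, Lemma \ref{lem:long} shows that ordinary vertices exist. It also shows that the non-ordinary vertices of any line lie on a single long line. So a line that is not long contains at most $c$ non-ordinary vertices.

Let $F_0$ be a largest line among those that are not long. For an ordinary vertex $x$, Lemma \ref{lem:lines} (iii) gives $t(x)|F_0|\geq k-O(\sqrt k)$. After passing to a subsequence, the limits
\[\kappa=\lim\frac k{|F_0|}\in[\gamma,\lambda]\qquad\text{and}\qquad\sigma=\lim\sigma(F_0)\]
therefore exist. Since $t(x)$ is an integer, for large $k$ we have
\begin{equation}\label{eq:tkappa}
t(x)\geq\kappa\quad\text{for every ordinary vertex }x.
\end{equation}
Put $\eta=1-\frac1\lambda$, and for $z>1$ define
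\[\Phi(z)=\frac{z(1+\eta z)}{z-1}=\eta z+(1+\eta)+\frac{1+\eta}{z-1}.\]
The function $\Phi$ is convex, and $\ell\,\Phi(\lambda)=\lambda^2$. The next lemma is the key estimate. It is an equality for block graphs of Steiner systems.

\begin{lem}\label{lem:key}
We have $c\leq\sigma\,\Phi(\kappa)$.
\end{lem}
\begin{proof}
Let $N$ be the vertex--line incidence matrix. Let $M$ be obtained from $N^TN$ by replacing the diagonal with zeros, so that $M_{GH}=|G\cap H|$ for $G\neq H$. Let $k'=\max_y\sum_{G\ni y}|G|=k+O(\sqrt k)$. We first show that the operator norms satisfy
\begin{equation}\label{eq:norms}
\|N\|^2\leq k'\qquad\text{and}\qquad\|M\|\leq\eta k'.
\end{equation}
For a real vector $f$ indexed by the lines, let $q(y)=\sum_{G\ni y}f_G^2/|G|$. Then $\sum_yq(y)=\|f\|^2$. By the Cauchy--Schwarz inequality, $(\sum_{G\ni y}f_G)^2\leq k'q(y)$, and summing over $y$ gives the first bound. Any non-negative numbers $p_1,\ldots,p_t$ with $t\leq\lambda$ satisfy $\sum_{i\neq j}p_ip_j\leq\eta(\sum_ip_i)^2$. So, with sums over ordered pairs of distinct lines $G,H$ through $y$,
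\[\Big(\sum f_Gf_H\Big)^2\leq\Big(\sum|G||H|\Big)\Big(\sum\frac{f_G^2}{|G|}\frac{f_H^2}{|H|}\Big)\leq\big(\eta k'q(y)\big)^2.\]
Taking square roots and summing over $y$ gives $|f^TMf|\leq\eta k'\|f\|^2$. This proves \eqref{eq:norms}.

Write $F=F_0$ and $p=|F|$. Define $m_G=|F\cap G|$ for lines $G\neq F$, and $m_F=0$. Then $\|m\|^2=\sigma(F)p$. Let $\nu=Nm$, so that $\nu(y)=\sum_{G\ni y}m_G=O(1)$. Give each path $x\sim z\sim y$ with $x\in F$, $y\notin F$ and $x\not\sim y$ the weight $\nu(y)$, and let $W$ be the total weight.

If $y\notin F$ and $\nu(y)>0$, then $y$ has a neighbor in $F$, and so it is at distance $2$ from at least $p-c$ vertices of $F$. Moreover,
\[\sum_{y\notin F}\nu(y)=\sum_{z\in F}\ \sum_{G\ni z,\ G\neq F}(|G|-m_G)=p\,\big(k-p+O(\sqrt k)\big).\]
Hence
\begin{equation}\label{eq:lower}
W\geq c\,p^2(k-p)-O(k^{5/2}).
\end{equation}

For an upper bound, note that $O(k^{5/2})$ of the paths use an edge lying on no line, by Lemma \ref{lem:lines} (iii). Consider the other paths. For fixed $y$, at most $\nu(y)$ vertices $z\in F$ are collinear with $y$. So the paths with $z\in F$ have total weight at most $p\|\nu\|^2$. If $z\notin F$, then $x,z\in G$ and $z,y\in H$ for some lines $G\neq F$ and $H$, where $G\neq H$ because $x\not\sim y$. These paths have total weight at most
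\[\sum_{G\neq H}m_G\,|G\cap H|\,\nu(H)=m^TMN^TNm.\]
By \eqref{eq:norms},
\[W\leq(p+\|M\|)\,\|N\|^2\|m\|^2+O(k^{5/2})\leq(p+\eta k)\,k\,\sigma(F)\,p+O(k^{5/2}).\]
Compare this with \eqref{eq:lower}, divide by $p^2(k-p)$, which is of order $k^3$, and let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:small}
If $\kappa<\lambda$, then $\sigma>\ell$ and $c\leq\Theta(\lambda)$.
\end{lem}
\begin{proof}
We first check that
\begin{equation}\label{eq:gamma}
\varphi_\ell(a)\,\Phi(\gamma)<\lambda^2\quad\text{for all }a\geq1.
\end{equation}
We have $\Phi(\gamma)=\frac{(3\ell+2)(5\ell+4)}{2(\ell+1)(\ell+2)}<\frac{15}2$. By \eqref{eq:phi2}, for $\ell=3,4,5$ the left side of \eqref{eq:gamma} is at most $15.7$, $22.4$, $29.8$, respectively. For $\ell\geq6$ it is less than $\frac{15}{32}(\ell+4)^2<(\ell+1)^2$. This proves \eqref{eq:gamma}.

In particular, $\ell\,\Phi(\gamma)<\lambda^2=\ell\,\Phi(\lambda)$. As $\gamma\leq\kappa<\lambda$, convexity gives $\ell\,\Phi(\kappa)<\lambda^2\leq c$. So Lemma \ref{lem:key} forces $\sigma>\ell$.

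All but at most $c$ vertices of $F_0$ are ordinary. By Corollary \ref{cor:AB} (i) and \eqref{eq:tkappa}, there is an integer $t$ with $\kappa\leq t\leq\lambda$ and $\sigma\leq\varphi_\ell(t-1)$. Since $\varphi_\ell(1)=\varphi_\ell(\ell)=\ell<\sigma$, we have $3\leq t\leq\lambda-1$. Lemma \ref{lem:key} and convexity now give
\[c\leq\varphi_\ell(t-1)\max\{\Phi(\gamma),\Phi(t)\}.\]
By \eqref{eq:gamma} and $c\geq\lambda^2$, the maximum is $\Phi(t)$. Finally, \eqref{eq:phi1} yields
\[c\leq t(1+\eta t)\Big(1+\big(\sqrt\ell-\sqrt{t-2}\,\big)^2\Big)\leq\Theta(\lambda).\qedhere\]
\end{proof}

It remains to treat the case $\kappa=\lambda$. The last paragraph of the following proof extends the way the triple system is recovered in \cite{YGRYK}.

\begin{lem}\label{lem:steiner}
If $\kappa=\lambda$, then, for large $k$, we have $c=\lambda^2$ and $\Gamma$ is the block graph of an $S(2,\lambda,v)$.
\end{lem}
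\begin{proof}
By \eqref{eq:tkappa}, every ordinary vertex $z$ lies on exactly $\lambda$ lines. By Lemma \ref{lem:local} (i),
\begin{equation}\label{eq:simple}
\text{each neighbor of an ordinary vertex $z$ lies on exactly one line through $z$.}
\end{equation}
The $\lambda$ lines through $z$ have total size $k+o(k)$, and each has size at most $|F_0|=k/\lambda+o(k)$. Every line that is not long contains an ordinary vertex, so it has size $k/\lambda+o(k)$.

We show that there is no long line. Suppose that $E$ is one. By Lemma \ref{lem:lines} (iii), each $x\in E$ satisfies $k=|E|+(t(x)-1)k/\lambda+o(k)$. So $j=t(x)-1$ is the same for all $x\in E$, and $|E|=(\lambda-j)k/\lambda+o(k)$. As $E$ is long, $\lambda-j>\lambda/2$. Vertices outside $E$ with a neighbor in $E$ exist, and they are ordinary by Lemma \ref{lem:long}. So by \eqref{eq:simple} some line $H\neq E$ meets $E$.

Each $y\in H\setminus E$ is ordinary, so $|\Gamma(y)\cap E|=\sum_{G\ni y}|G\cap E|$. By \eqref{eq:simple}, a line $G\neq H$ contains at most one such $y$. Using Lemma \ref{lem:local} (ii), we get
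\[\sum_{y\in H\setminus E}|\Gamma(y)\cap E|\leq\ell\,|H\setminus E|+\sum_{G\neq E}|G\cap E|=\ell\,|H\setminus E|+j|E|.\]
Hence some $y\in H\setminus E$ has at most $\ell+j(\lambda-j)$ neighbors in $E$. Choose $x\in E\setminus\Gamma(y)$, so that $x$ and $y$ are at distance $2$. A common neighbor $z\notin E$ of $x$ and $y$ is ordinary. By \eqref{eq:simple}, it is the only common vertex of one of the $j$ lines other than $E$ through $x$ and one of the $\lambda$ lines through $y$. Therefore
\[c\leq\ell+j(\lambda-j)+j\lambda=\lambda^2+\ell-(\lambda-j)^2<\lambda^2,\]
because $(\lambda-j)^2>\lambda^2/4\geq\ell$. This is a contradiction.

So all vertices are ordinary. Each vertex lies on $\lambda$ lines, each edge lies on exactly one line, and two lines share at most one vertex. Let $x$ and $y$ be at distance $2$. Their common neighbors correspond to the pairs of meeting lines $F\ni x$ and $G\ni y$. As $c\geq\lambda^2$, we get $c=\lambda^2$, and every line through $x$ meets every line through $y$. In particular, every neighbor of $y$ is at distance at most $2$ from $x$, so $\Gamma$ has diameter $2$. Any two distinct lines contain a pair of non-adjacent vertices, one on each, and therefore they meet. Now take the lines as points and the sets $\{F\mid x\in F\}$, for $x\in V(\Gamma)$, as blocks. This is a Steiner system $S(2,\lambda,v)$ with block graph $\Gamma$.
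\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:general}}]
If the theorem failed, there would be a sequence as in \eqref{eq:standing} whose members all have $c>\Theta(\lambda)$ and are not block graphs of Steiner systems $S(2,\lambda,v)$. This contradicts Lemma \ref{lem:small} if $\kappa<\lambda$, and Lemma \ref{lem:steiner} if $\kappa=\lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:integrable}}\label{sec:rest}

\subsection{The function $\Theta$}

\begin{lem}\label{lem:Theta}
If $4\leq\lambda\leq25$, then $\Theta(\lambda)<\lambda^2$. If $\lambda\geq26$, then $\Theta(\lambda)\leq\frac{16}{729}\lambda^3+2\lambda^2$.
\end{lem}
\begin{proof}
For $\lambda\leq25$, the maximum in \eqref{eq:Theta} is over at most $22$ explicit numbers. Evaluating them gives the following table.
\[
\begin{array}{c|ccc}
\lambda&4,\ldots,23&24&25\\ \hline
\text{maximizing }t&\lambda-1&14&14\\
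\lfloor\Theta(\lambda)\rfloor&\lambda^2-\lambda+2&559&618\\
\lambda^2&\lambda^2&576&625
\end{array}
\]
For the second statement, let $u=\sqrt{t-2}$ and $w=\sqrt\ell-u>0$. Then $u^2w\leq\frac4{27}\ell^{3/2}$ and $uw\leq\ell/4$. So the term of \eqref{eq:Theta} belonging to $t$ is at most
\[t(t+1)+(u^4+5u^2+6)w^2\leq\ell(\ell+1)+\frac{16}{729}\ell^3+\frac5{16}\ell^2+6\ell\leq\frac{16}{729}\lambda^3+2\lambda^2.\qedhere\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma \ref{lem:Theta}, we have $c\geq\lambda^2>\Theta(\lambda)$. Now apply Theorem \ref{thm:general}.
\end{proof}

The range cannot be extended in this way to $\lambda=26$, as $\Theta(26)>681>26^2$.

\subsection{Integrable graphs}
For an $s$-integrable graph, the vectors $\mathbf e_F$ in the proof of Lemma \ref{lem:lines} can be replaced by vectors that are exactly orthogonal. This removes the restriction on the support in Lemma \ref{lem:local} (ii), and makes Lemma \ref{lem:AB} unnecessary for bounding $\sigma(F)$.

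\begin{lem}\label{lem:integrable}
Fix $s$, and suppose that the graphs in \eqref{eq:standing} are $s$-integrable. Then, for large $k$, every line $F$ satisfies $\sigma(F)\leq\ell$.
\end{lem}
\begin{proof}
After adding a private set of coordinates for each vertex if necessary, we have integer vectors $\mathbf x$ with Gram matrix $s(A+\lambda I)$. They are pairwise distinct, and each has at most $s\lambda$ non-zero entries. Only $O(1)$ of them have any given support.

Let $G$ be a line and let $r=s\lambda+c+1$. Apply the sunflower lemma of Erd\H os and Rado \cite{ER} to the supports of the vertices of $G$, and then the pigeonhole principle to the entries on the kernel of the sunflower. For large $k$, this gives $y_1,\ldots,y_r\in G$ with $\mathbf y_i=\mathbf g_G+\mathbf p_i$, where the integer vectors $\mathbf g_G,\mathbf p_1,\ldots,\mathbf p_r$ have pairwise disjoint supports. Then $\|\mathbf g_G\|^2=(\mathbf y_1,\mathbf y_2)=s$, and so $\mathbf p_i\neq0$ for all $i$.

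Let $x$ be a vertex. At most $s\lambda$ indices $i$ satisfy $(\mathbf x,\mathbf p_i)\neq0$. Every other index satisfies $y_i\neq x$ and $(\mathbf x,\mathbf g_G)=(\mathbf x,\mathbf y_i)$. Hence $(\mathbf x,\mathbf g_G)=s$ if $x\in G$. If $x\notin G$, then at most $c$ of the $y_i$ are adjacent to $x$, and so $(\mathbf x,\mathbf g_G)=0$. For a line $H\neq G$, at most $c$ of the $y_i$ lie on $H$, and at most $s$ of the $\mathbf p_i$ are not orthogonal to $\mathbf g_H$. So $(\mathbf g_G,\mathbf g_H)=(\mathbf y_i,\mathbf g_H)=0$ for a suitable $i$.

The vectors $\mathbf g_G/\sqrt s$ are thus orthonormal. Bessel's inequality for $\sum_{x\in F}\mathbf x$ gives
\[s|F|^2+s\sum_{G\neq F}|F\cap G|^2\leq s|F|(|F|+\ell),\]
that is, $\sigma(F)\leq\ell$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:integrable}}]
Consider a sequence of $s$-integrable graphs satisfying \eqref{eq:standing}. Lemma \ref{lem:integrable} gives $\sigma\leq\ell$, so $\kappa=\lambda$ by Lemma \ref{lem:small}. By Lemma \ref{lem:steiner}, the sequence contains block graphs of Steiner systems $S(2,\lambda,v)$. Hence there is no sequence of counterexamples with $k\to\infty$.
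\end{proof}

Integrability is used here only to get $\sigma\leq\lambda-1$. A proof of this one inequality for all sequences satisfying \eqref{eq:standing} would extend Theorem \ref{thm:main} to every $\lambda\geq4$.

\end{document}
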